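\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem,hyperref}

\newtheorem*{thm-no-num}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\rm m}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mfr}{\mathcal{M}^{\rm fr}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Vect}{\mathcal{V}ec}
\newcommand{\bfk}{\mathbf{k}}
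\renewcommand{\H}{{\rm H}}
\newcommand{\Inv}{{\rm Inv}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\spe}{{\rm sp}}

\begin{document}
\title[The stable cohomology of $\Mcal_g$ is negligible]{The stable \'etale cohomology of moduli of curves is negligible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, consider an \'etale cohomology class of $\Mcal_g$ of degree at most $(2g-2)/3$, with coefficients in a finite Galois module of order prime to the characteristic. We prove that it is the sum of a class coming from the base field and a class that vanishes at every field-valued point. The same holds for moduli of pointed curves, of stable curves, and of curves with a vector bundle. This extends to all degrees the triviality of the Brauer group of $\Mcal_g$ in genus at least four. As an application, over $\CC$ and for $g\geq 7$, we find the torsion of $\CH^2(\Mcal_g)$ and describe the cohomological invariants of degree three in terms of cycles. For $7\leq g\leq 15$ we compute both groups completely.
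\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Brauer groups and negligible classes}
A class in the \'etale cohomology of an algebraic stack $\Xcal$ can be evaluated at any point of $\Xcal$ over a field. Following Serre \cite[Section 26]{GMS}, the class is \emph{negligible} if all its values are zero. On a smooth variety this means that it vanishes on a dense open subset. For a smooth quotient stack, the quotient of $\H^2(\Xcal,\mu_\ell)$ by the negligible classes is the $\ell$-torsion of the cohomological Brauer group. Cohomology modulo negligible classes is thus a version of the Brauer group that exists in every degree. It was studied systematically by Bogomolov \cite{Bog}, who called it stable cohomology; we will use that expression only in the sense of Harer.

For the moduli stack $\Mcal_g$ of smooth curves, the closest earlier results are these.
\begin{itemize}[leftmargin=4em]
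\item[$g=2$:] There are non-constant classes already in degree one. Di Lorenzo and Pirisi computed the Brauer group, away from the characteristic, as part of their work on hyperelliptic curves \cite{DLP21}.
\item[$g=3$:] The same authors \cite{DLP24} proved that, in characteristic other than two and away from the characteristic, ${\rm Br}(\Mcal_3)={\rm Br}(\bfk)\oplus\ZZ/2\ZZ$. Di Lorenzo \cite{DL} studies invariants of higher degree.
\item[$g\geq4$:] The complex Brauer group is zero, by the computation of the second homology of the mapping class group; see \cite{KS} and \cite[Theorem 4.1]{FP}. Brauer groups of moduli of vector bundles and of stable curves are treated in \cite{FP,BI}. Over $\mathbb{R}$, Jaramillo Puentes and Pirisi \cite{JPP} found classes with non-constant values in degrees $2^{g-2}$ and $2^{g-1}$.
\end{itemize}

By Harer's stability theorem, the cohomology of $\Mcal_{g,\CC}$ is independent of $g$ in degrees up to $(2g-2)/3$. In that range it is described by the theorem of Madsen and Weiss \cite{MW}. Rationally it is generated by the classes $\kappa_i$, which are algebraic and hence negligible. With finite coefficients it is much larger \cite{Gal}, and many classes do not lift to integral cohomology. In degree two such classes are exactly the ones that give Brauer classes. We show that in the stable range none of them survives at the generic point, and that the same is true over every field.

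\begin{thm-no-num}
Let $\bfk$ be a field and let $D$ be a finite Galois module over $\bfk$ of order prime to ${\rm char}(\bfk)$. Let $g\geq2$ and $3i\leq 2g-2$. Then every element of $\H^i(\Mcal_g,D)$ is the sum of an element of $\H^i(\bfk,D)$ and a negligible class.

The same holds for $\Mcal_{g,n}$ and $\Mbar_{g,n}$ for all $n$, and for the stack of smooth curves of genus $g$ with a vector bundle of given rank and degree.
\end{thm-no-num}

The bound is optimal for $i=1$ and $i=2$, as the cases $g=2$ and $g=3$ above show. The content of the theorem lies in degrees $i\geq3$, where we know of no earlier result of this kind, even over $\CC$.

For example, let $\Mcal_g\to{\rm B}G$ be a torsor under a finite group, such as the one given by level structures or by theta characteristics. For $3i\leq 2g-2$, the class in $\H^i(F,D)$ that an element of $\H^i(G,D)$ attaches to a curve over $F$ does not depend on the curve. Di Lorenzo and Pirisi ask whether theta characteristics give nontrivial invariants in genus $g\geq4$ \cite[Section 3.5]{DLP24}. In contrast with \cite{JPP}, they give none in the stable range.

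\subsection*{Cohomological invariants}
The values of a cohomology class form a cohomological invariant in the sense of \cite{Pir,DLP21}, and the proof uses both points of view. Harer stability lets us move a \emph{class} from genus $g$ to a much larger genus $G$. It also shows, by induction on the degree, that the \emph{invariant} of the new class extends to $\Mbar_G$. Now every curve of genus $g$ is the normalization of a nodal plane curve, and plane curves of given degree form a projective space, on which invariants are constant. In this way Severi's plane models control all values of the class, although $\Mcal_g$ is of general type for large $g$.

Two points require care. The nodes of a plane model and their branches are not rational, so we need stability for twisted forms of the moduli stacks. Also, stability alone does not exclude a $2$-torsion residue along the divisor of irreducible nodal curves. We exclude it by looking at a degeneration of codimension two, as is done for plane curves in \cite[Section 2]{DLP24}.

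From degree three on, an invariant need not come from a cohomology class, and we do not prove that all invariants in the stable range are constant. In degree three we can say exactly what is left. Write $\CH^2_{\rm hom}$ for the kernel of the integral cycle map.

\begin{thm-no-num}
Let $\bfk=\CC$ and $g\geq7$. Then
\[
\CH^2(\Mcal_g)\simeq\ZZ^2\oplus\ZZ/12\ZZ\oplus\CH^2_{\rm hom}(\Mcal_g),\qquad
\Inv^3(\Mcal_g,\ZZ/\ell\ZZ)\simeq\CH^2_{\rm hom}(\Mcal_g)/\ell .
\]
The group $\CH^2_{\rm hom}(\Mcal_g)$ is torsion free, and it is zero for $7\leq g\leq15$.
\end{thm-no-num}

\subsection*{Notation}
The base field $\bfk$ is arbitrary. The letters $K$ and $F$ denote finitely generated extensions of $\bfk$, and $\ell$ is a positive integer invertible in $\bfk$. By $D$ we mean a finite $\ell$-torsion Galois module, and $D(j)=D\otimes\mu_\ell^{\otimes j}$. For a unit $t$, the Kummer class is $\{t\}\in\H^1(-,\mu_\ell)$. Cohomology is \'etale (lisse-\'etale on Artin stacks), except that integral and rational cohomology over $\CC$ is singular. A curve has \emph{nodes} if it has ordinary double points over the algebraic closure.

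\section{Preliminaries}
We first list the facts on cohomological invariants that we use (Section \ref{sec:inv}). We then define specialization to a boundary stratum (Section \ref{sec:sp}) and use it to state Harer's theorem over any field (Section \ref{sec:harer}).

\subsection{Cohomological invariants}\label{sec:inv}
Let $\Xcal$ be a smooth quotient stack over $K$. We write $\Inv^i(\Xcal,D)$ for the group of cohomological invariants that assign to each $x\in\Xcal(F)$ an element of $\H^i(F,D)$. These pull back along arbitrary morphisms and extensions of the base field. An invariant is \emph{constant} if it comes from $\H^i(K,D)$.

A class $\alpha\in\H^i(\Xcal,D)$ defines the invariant $x\mapsto\alpha(x)=x^*\alpha$. We call $\alpha$ \emph{essentially constant} if this invariant is constant, that is, if $\alpha$ is the sum of a class from $K$ and a negligible class.

For a smooth divisor $\Scal\subset\Xcal$ there is a residue map
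\[
\partial_\Scal\colon\H^i(\Xcal\smallsetminus\Scal,D)\longrightarrow\H^{i-1}(\Scal,D(-1)),
\]
and a compatible residue map on invariants. The following properties are standard; see \cite{BO,Rost,Pir} and \cite[Section 2]{DLP21}.
\begin{enumerate}[label=(I\arabic*)]
\item If $\Ucal\subset\Xcal$ is a dense open substack, restriction identifies $\Inv^i(\Xcal,D)$ with the invariants of $\Ucal$ whose residues vanish along all codimension one components of $\Xcal\smallsetminus\Ucal$.
\item All invariants of an affine space, or of a smooth proper $K$-rational variety, are constant.
\item If $f\colon\Ycal\to\Xcal$ is a morphism of smooth stacks and $f^*\Scal=m\Scal'$ with $\Scal'$ a smooth divisor, then $\partial_{\Scal'}f^*=m f^*\partial_\Scal$. If $t$ is an equation of $\Scal$ and $\beta$ is an invariant of $\Xcal$, then $\partial_\Scal(\{t\}\cdot\beta)=\beta|_\Scal$.
\item Residues along two transverse divisors anticommute. For a class over the function field of a smooth surface, the second residues at a closed point, summed over all curves through it, give zero.
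\end{enumerate}
We also recall that $\H^i(F,D)\to\H^i(F(t),D)$ is injective. So in proving that two values of a class agree we may assume that the field is infinite.

\subsection{Specialization to the boundary}\label{sec:sp}
The construction below is the usual specialization by deformation to the normal cone, as in \cite[Section 11]{Rost}.

Let $\Scal\subset\Mbar_G$ be the locally closed stratum of curves with a given dual graph having at least one edge. It is smooth. The fiber of its normal bundle $\Ncal$ is the sum, over the nodes, of the tensor products of the tangent lines to the two branches. Let $\Ncal^*\subset\Ncal$ be the open substack where the component at each node is nonzero.

Remove $\overline{\Scal}\smallsetminus\Scal$ from $\Mbar_G$, and let $t\colon\Dcal\to\bA^1$ be the deformation to the normal bundle of $\Scal$. Let $\Dcal^*\subset\Dcal$ be the complement of the closure of $(\Mbar_G\smallsetminus\Mcal_G)\times\Gm$. If $x_1,\ldots,x_\delta$ are \'etale local smoothing parameters of the nodes, this closure has equation $\prod(x_j/t)=0$. Hence $\Dcal^*$ is smooth, the divisor $t=0$ in it is $\Ncal^*$, and the complement of this divisor is $\Mcal_G\times\Gm$. Define
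\[
\spe\colon\H^i(\Mcal_G,D)\longrightarrow\H^i(\Ncal^*,D),\qquad
\spe(\alpha)=\partial_{\Ncal^*}(\{t\}\cdot\alpha).
\]

\begin{lm}\label{lm:sp}
Let $\alpha\in\H^i(\Mcal_G,D)$.
\begin{enumerate}
\item If the invariant of $\alpha$ extends to $\overline\alpha\in\Inv^i(\Mbar_G,D)$, then the invariant of $\spe(\alpha)$ is the pullback of $\overline\alpha$ along $\Ncal^*\to\Scal\subset\Mbar_G$.
\item Suppose that $\Scal$ is a divisor, and let $f\colon\Ycal\to\Scal$ be a morphism with $\Ycal$ smooth. If the pullback of $\spe(\alpha)$ to $\Ycal\times_\Scal\Ncal^*$ comes from $\H^i(\Ycal,D)$, then $f^*\partial_\Scal\alpha=0$.
\end{enumerate}
\end{lm}
\begin{proof}
For (1), apply (I3) to the pullback of $\overline\alpha$ along $\Dcal^*\to\Mbar_G$.

For (2), the divisors $\Ncal$ and $\Scal\times\bA^1$ of $\Dcal$ meet transversally along the zero section of $\Ncal$. By (I4), the residue of $\spe(\alpha)$ along the zero section is $\pm\partial_\Scal\alpha$. By (I3), the residue of its pullback along the zero section of $f^*\Ncal$ is $\pm f^*\partial_\Scal\alpha$. A class coming from $\Ycal$ extends across the zero section, so this residue vanishes.
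\end{proof}

\subsection{Harer stability over a field}\label{sec:harer}
Let $g\geq2$ and let $E$ be a finite \'etale $K$-scheme. We use four smooth, geometrically connected quotient stacks over $K$:
\begin{itemize}
\item $\Ccal_g^E$ parametrizes smooth curves $C\to T$ of genus $g$ with a $T$-morphism $E_T\to C$;
\item $\Mcal_{g,E}\subset\Ccal^E_g$ is the dense open substack where $E_T\to C$ is an embedding;
\item $\Mbar_{g,E}$ is its compactification by stable $E$-pointed curves;
\item $\Mfr_{g,E}$ parametrizes objects of $\Mcal_{g,E}$ with a trivialization of the tangent bundle of $C/T$ along $E_T$.
\end{itemize}
If $E$ is split of degree $n$, then $\Mcal_{g,E}=\Mcal_{g,n}$. Every point of $\Mcal_{g,E}$ over a field lifts to $\Mfr_{g,E}$ over the same field. We denote all forgetful maps to $\Mcal_g$ or $\Mbar_g$ by $p$.

We say that $E$ is \emph{paired} if it is equipped with a free involution. If $E$ is paired of degree $2\delta>0$, gluing each point to its partner defines
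\[
\xi\colon\Mbar_{g,E}\longrightarrow\Mbar_{g+\delta},\qquad (C,E)\longmapsto C/E .
\]
This sends $\Mcal_{g,E}$ to the stratum of irreducible curves with $\delta$ nodes. Taking tensor products of paired tangent vectors lifts it to a morphism $\gamma\colon\Mfr_{g,E}\to\Ncal^*$.

The topological input is the following theorem of Harer \cite{Harer}, with the range due to Boldsen \cite{Bol} and Randal-Williams \cite{RW}; see \cite[Theorems 1.1 and 1.2]{Wahl}.

\begin{thm}\label{thm:harer}
Let $\Sigma\subset\Sigma'$ be compact connected oriented surfaces, where $\Sigma$ has genus $g$ and nonempty boundary. The induced homomorphism of mapping class groups, relative to the boundary, is an isomorphism on $\H_j(-,\ZZ)$ for $3j\leq2g-2$.
\end{thm}

\begin{prop}\label{prop:harer}
Suppose that $3i\leq2g-2$, and work over $K$.
\begin{enumerate}
\item The map $p^*\colon\H^i(\Mcal_g,D)\to\H^i(\Mfr_{g,E},D)$ is an isomorphism.
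\item If $E$ is paired of degree $2\delta>0$, the map $\gamma^*\spe\colon\H^i(\Mcal_{g+\delta},D)\to\H^i(\Mfr_{g,E},D)$ is an isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $E$ has degree $n>0$. We first show that over a separably closed field both maps are isomorphisms in every degree $j\leq i$. In this case $E$ is split, and we may take $D$ cyclic.

Over $\CC$, the stacks $\Mcal_g$ and $\Mfr_{g,n}$ are classifying spaces for the mapping class groups of a genus $g$ surface with $0$ and $n$ boundary circles. The map $p$ corresponds to capping the boundary with discs. A punctured tubular neighborhood of $\Ncal^*$ in $\Dcal^*$ is homotopy equivalent to $\Ncal^*\times S^1$, the second coordinate being $\arg t$, and $\spe(\alpha)$ is the restriction of $\alpha$ to $\Ncal^*\times\{1\}$. Thus $\gamma^*\spe$ is the pullback along the map that opens the nodes of $C/E$ in the given directions. This map corresponds to joining paired boundary circles by annuli. In both cases Theorem \ref{thm:harer} applies.

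For split $E$, all the constructions are defined over $\ZZ[1/\ell]$. Both maps are induced by morphisms between derived direct images on $\Spec(\ZZ[1/\ell])$, compatibly with base change; for the residue this is relative purity for the smooth pair $(\Dcal^*,\Ncal^*)$. Each of $\Mcal_g$, $\Mcal_{g+\delta}$ and $\Mfr_{g,n}$ is the complement of a relative normal crossings divisor in a smooth proper Deligne--Mumford stack. For the last one, take a fiber product of $\PP^1$-bundles over $\Mbar_{g,n}$. Their cohomology sheaves are therefore locally constant and commute with base change, by \cite[Th.\ finitude, Appendice, 1.3.3]{SGA} and proper base change \cite{Ols}. So the claim holds over every separably closed field in which $\ell$ is invertible.

Over $K$, each map comes from a morphism of complexes of Galois modules, which we have shown to be an isomorphism on cohomology in degrees $j\leq i$. The hypercohomology $\H^i(K,A)$ of a complex $A$ equals $\H^i(K,\tau_{\leq i}A)$, and the proposition follows.
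\end{proof}

\section{Invariants of nodal plane curves}
This section contains the geometric half of the argument. We show that an invariant of $\Mbar_G$ cannot distinguish a nodal plane curve from a nodal rational curve (Proposition \ref{prop:plane}). There is no restriction on the degree of the invariant. The field $K$ is infinite throughout the section.

\subsection{Plane models}
\begin{lm}\label{lm:model}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g$ over $K$. Let $L$ be a very ample line bundle of degree $d$ with $h^0(L)\geq4$, and put $G=(d-1)(d-2)/2$. There is a paired \'etale subscheme $E\subset C$ of degree $2(G-g)$ such that $C/E$ is isomorphic to a curve of degree $d$ in $\PP^2_K$.
\end{lm}
\begin{proof}
The triples of sections of $L$ that define a birational morphism onto a nodal plane curve form an open subset of the affine space $\H^0(C,L)^3$. It is nonempty in every characteristic \cite[IV.3.5 and IV.3.10]{Hart}, so it has a $K$-point. Let $E$ be the preimage of the singular scheme of the image, with the involution that exchanges the branches at each node.
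\end{proof}

\subsection{Comparing plane curves and rational curves}
\begin{prop}\label{prop:plane}
Let $d\geq4$, $G=(d-1)(d-2)/2$ and $\beta\in\Inv^i(\Mbar_{G,K},D)$. Then $\beta$ takes one and the same value on all the following curves over $K$:
\begin{enumerate}
\item the curves $\PP^1/E$, where $E\subset\PP^1_K$ is a paired \'etale subscheme of degree $2G$;
\item the geometrically irreducible curves of degree $d$ in $\PP^2_K$ with at worst nodes.
\end{enumerate}
\end{prop}
\begin{proof}
We first show that $\beta(\PP^1/E)$ depends only on the paired scheme $E$, and not on its embedding. Let $E'$ be the disjoint union of $E$ and three rational points. The moduli space of stable $E'$-pointed curves of genus zero is a smooth proper variety. It is birational to the Weil restriction of $\bA^1_E$, which is an affine space over $K$. Forgetting the three points and gluing maps this variety to $\Mbar_G$. Each curve $\PP^1/E$ is the image of a $K$-point, so the claim follows from (I2).

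Next we vary $E$. Consider the affine space $V$ of pairs of polynomials $(h,f)$, with $\deg h\leq G$ and $f$ monic of degree $2G+1$. The curves
\[
y^2+h(x)y=f(x),
\]
completed by one smooth point at infinity, form a flat family of geometrically integral curves of arithmetic genus $G$ over $V$. Being singular at a given point $(x_0,y_0)$ imposes three independent affine linear conditions, which determine $h(x_0)$, $f(x_0)$ and $f'(x_0)$. The tangent cone is then $Y^2+h'(x_0)XY+cX^2$, where $h'(x_0)$ and $c$ are still arbitrary. Hence a singularity worse than a node at $(x_0,y_0)$ is a condition of codimension four, and the curves with such a singularity somewhere have codimension at least two in $V$. The remaining curves are stable. By (I1) and (I2), $\beta$ is constant on them.

Every paired $E$ occurs in this family. Indeed, write $w\mapsto\overline w$ for the involution of $\Ocal(E)$. The solutions of $w+\overline w=-1$ form an affine space over $K$, and a general solution takes $2G$ distinct geometric values. Choose one over $K$. The invariant function $w^2+w$ takes $G$ distinct values, the roots of a monic separable polynomial $q\in K[x]$. The curve
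\[
y^2+q(x)y=x\,q(x)^2
\]
belongs to $V$, and its normalization is $z\mapsto(z^2+z,\,z\,q(z^2+z))$. It has one singular point over each root $a$ of $q$ and no others. This point is a node, whose branches are the two roots of $z^2+z=a$. So the curve is $\PP^1/E$, with $E$ embedded by $w$. This proves that $\beta$ is constant on the curves in (1).

Finally, consider the projective space of plane curves of degree $d$. The reducible curves have codimension $d-1$. The curves with a singularity worse than a node have codimension at least two, by the same count with $2$-jets as above. By (I1) and (I2), $\beta$ is constant on the curves in (2). Lemma \ref{lm:model}, applied to $(\PP^1,\Ocal(d))$, gives a curve that belongs to both lists.
\end{proof}

\section{The stable cohomology of $\Mcal_g$}
We now prove the following statement by induction on $i$.
\begin{quote}
$({\rm S}_i)$\quad For every field $K$, module $D$, finite \'etale $K$-scheme $E$ and genus $g\geq2$ with $3i\leq2g-2$, all classes in $\H^i(\Mcal_{g,E},D)$ are essentially constant.
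\end{quote}
The statement $({\rm S}_0)$ holds because $\Mcal_{g,E}$ is geometrically connected. In Sections \ref{sec:extend} and \ref{sec:large} we fix $i\geq1$ and assume $({\rm S}_{i-1})$. We call a genus \emph{large} if it is odd and at least $3i+1$. Oddness ensures that the two sides of a separating node cannot be exchanged.

\subsection{Extending invariants to stable curves}\label{sec:extend}
\begin{prop}\label{prop:extend}
Let $K$ be infinite and let $G$ be large. For every $\alpha\in\H^i(\Mcal_{G,K},D)$, the invariant of $\alpha$ extends to $\Mbar_{G,K}$.
\end{prop}
\begin{proof}
By (I1), we must show that $\beta=\partial_\Scal\alpha$ is negligible for each stratum $\Scal$ of codimension one.

\emph{Separating nodes.} Here $\Scal=\Mcal_{a,1}\times\Mcal_{b,1}$ with $a>b\geq1$ and $a+b=G$, so that $3i\leq G-1\leq2a-2$. Fix a point of $\Mcal_{b,1}(F)$ and a nonzero tangent vector at its marked point. After extending scalars to $F$ we obtain a map $\Ycal=\Mcal_{a,1}\to\Scal$, with $\Ycal\times_\Scal\Ncal^*=\Mfr_{a,1}$. By Proposition \ref{prop:harer}(1), every class of degree $i$ on $\Mfr_{a,1}$ comes from $\Mcal_a$, and hence from $\Ycal$. Lemma \ref{lm:sp}(2) shows that $\beta$ pulls back to zero on $\Ycal$. Every $F$-point of $\Scal$ lifts to such a $\Ycal$, so $\beta$ is negligible.

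\emph{Nonseparating nodes with rational branches.} From now on $\Scal=[\Mcal_{G-1,2}/{\rm S}_2]$. Note that $3i\leq2(G-1)-2$. Let $\Ycal$ parametrize two-pointed smooth curves of genus $G-1$ with a nonzero tangent vector at the first point. Then $\Ycal\times_\Scal\Ncal^*=\Mfr_{G-1,2}$, and the same argument shows that $\beta$ pulls back to zero on $\Ycal$. Thus $\beta$ vanishes on every curve whose two branches are rational.

The branches always become rational over a separable extension of degree at most two. By corestriction, $2\beta$ is negligible. In characteristic two $\ell$ is odd and we are done. Assume from now on that ${\rm char}(K)\neq2$.

\emph{Nonseparating nodes with conjugate branches.} For $u\in F^*$ put $E_u=\Spec(F[z]/(z^2-u))$. A curve in $\Scal(F)$ whose scheme of branches is $E_u$ lifts to $\Mcal_{G-1,E_u}(F)$. By $({\rm S}_{i-1})$, applied over $F$ to the module $D(-1)$, the class $\beta$ has the same value on all these curves. Call it $b(u)$.

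Choose a separable polynomial $r\in K[x]$ of degree $2G-1$ with $r(0)=1$. The curves $y^2=ux^2r(x)$ define a map $\Gm\to\Scal$ over $K$, and the branches of the fiber over $u$ are $E_u$. Since
\[
\H^{i-1}(\mathbb{G}_{{\rm m},K},D(-1))=\H^{i-1}(K,D(-1))\oplus\{u\}\cdot\H^{i-2}(K,D(-2))
\]
and $b(1)=0$, there is a class $c\in\H^{i-2}(K,D(-2))$ such that
\[
b(u)=\{u\}\cdot c\qquad\text{for all $F$ and all $u\in F^*$.}
\]

It remains to show that $c=0$. Choose a separable $h\in K[x]$ of degree $2G-2$ with $h(0)=1$. Over the local ring of the $(s,v)$-plane at the origin, consider the curve
\[
y^2=x\,\bigl((x-s)^2-v\bigr)\,h(x).
\]
It is smooth of genus $G$ away from the curves $v=s^2$ and $v=0$, so the pullback of $\alpha$ can only have residues along these two.

At the generic point of $v=s^2$ there is a single node, at $x=0$. Its \'etale local equation is $XY=(v-s^2)^2$. By (I3), the residue along this curve is twice a value of $\beta$, hence zero.

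At the generic point of $v=0$ there is a single node, at $x=s$. Its \'etale local equation is $XY=v$, and its branches are $E_{sh(s)}$. The residue along this curve is therefore $\{sh(s)\}\cdot c$, and the second residue at the origin is $c$. By (I4) we get $c=0$.
\end{proof}

\subsection{Curves of large genus}\label{sec:large}
We now combine stability with plane models. The next lemma holds throughout the stable range, and we will use it twice.

\begin{lm}\label{lm:lift}
Let $K$ be infinite, $3i\leq2g-2$, $\alpha\in\H^i(\Mcal_{g,K},D)$ and $C\in\Mcal_g(K)$. There exist a large genus $G>g$, a paired \'etale subscheme $E\subset C$ of degree $2(G-g)$, and a class $\alpha'\in\H^i(\Mcal_{G,K},D)$ such that:
\begin{enumerate}
\item the curve $C/E$ is a plane curve;
\item the invariant of $\alpha'$ extends to an invariant $\overline{\alpha}'$ of $\Mbar_{G,K}$;
\item $\xi^*\overline{\alpha}'=p^*\alpha$ in $\Inv^i(\Mcal_{g,E},D)$.
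\end{enumerate}
\end{lm}
\begin{proof}
Apply Lemma \ref{lm:model} to a high even power of $\omega_C$. Its degree $d$ is divisible by four, so $G=(d-1)(d-2)/2$ is odd, and we may assume that it is large and greater than $g$. This gives $E$. By Proposition \ref{prop:harer}(2) there is a class $\alpha'$ with $\gamma^*\spe(\alpha')=p^*\alpha$ on $\Mfr_{g,E}$. Its invariant extends by Proposition \ref{prop:extend}. By Lemma \ref{lm:sp}(1), the equality in (3) holds after pulling back to $\Mfr_{g,E}$. It then holds on $\Mcal_{g,E}$, since all field-valued points lift.
\end{proof}

\begin{prop}\label{prop:large}
Let $K$ be infinite and let $g$ be large. Then every $\alpha\in\H^i(\Mcal_{g,K},D)$ is essentially constant.
\end{prop}
\begin{proof}
By Proposition \ref{prop:extend}, the invariant of $\alpha$ extends to an invariant $\overline\alpha$ of $\Mbar_g$. Let $R$ be a curve obtained from $\PP^1_K$ by gluing $g$ pairs of rational points. We claim that $\alpha(C)=\overline\alpha(R_F)$ for every $F/K$ and every $C\in\Mcal_g(F)$.

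Extending scalars, we may assume $F=K$. Take $E$ and $\alpha'$ as in Lemma \ref{lm:lift}. The invariants $\xi^*\overline{\alpha}'$ and $p^*\overline\alpha$ of $\Mbar_{g,E}$ agree on $\Mcal_{g,E}$, so they are equal by (I1). Since $K$ is infinite, $E$ embeds in $\bA^1_K$, and after a translation it embeds in the smooth locus of $R$. Evaluating at $(C,E)$ and $(R,E)$ gives
\[
\alpha(C)=\overline{\alpha}'(C/E),\qquad \overline\alpha(R)=\overline{\alpha}'(R/E).
\]
The curve $C/E$ is an irreducible nodal plane curve, and $R/E$ is a nodal curve with normalization $\PP^1_K$. The two right-hand sides are equal by Proposition \ref{prop:plane}.
\end{proof}

\subsection{Main results}
For each $g\geq2$ fix a smooth curve $C_0$ of genus $g$ over $\bfk$, with a rational point $p_0$ such that $\omega_{C_0}\simeq\Ocal((2g-2)p_0)$. One can take $y^2=f(x)$ with $f$ separable of degree $2g+1$, or $y^2+y=x^{2g+1}$ in characteristic two, with $p_0$ at infinity.

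\begin{thm}\label{thm:main}
The statement $({\rm S}_i)$ holds for all $i$. In particular, if $g\geq2$ and $3i\leq2g-2$, then every class in $\H^i(\Mcal_{g,n},D)$ or $\H^i(\Mbar_{g,n},D)$ is essentially constant, for all $n\geq0$.
\end{thm}
\begin{proof}
Let $i\geq1$ and assume $({\rm S}_{i-1})$. Take first $\alpha\in\H^i(\Mcal_{g,K},D)$ and $C\in\Mcal_g(F)$. We show that $\alpha(C)=\alpha(C_{0,F})$. We may assume that $F$ is infinite and that $K=F$.

Take $E$ and $\alpha'$ as in Lemma \ref{lm:lift}. By Proposition \ref{prop:large} and (I1), the invariant $\overline{\alpha}'$ is constant. Hence the invariant $p^*\alpha$ is constant on $\Mcal_{g,E}$, and by (I1) it is constant on $\Ccal_g^E$. This last stack has a $K$-point over $C$, given by the inclusion of $E$. It also has a $K$-point over $C_0$, given by sending all of $E$ to $p_0$. Therefore $\alpha(C)=\alpha(C_0)$.

Now let $E$ be any finite \'etale $K$-scheme and let $\alpha\in\H^i(\Mcal_{g,E},D)$. By Proposition \ref{prop:harer}(1), its pullback to $\Mfr_{g,E}$ comes from $\Mcal_g$, so this pullback is essentially constant. As all field-valued points lift to $\Mfr_{g,E}$, so is $\alpha$. This proves $({\rm S}_i)$. The assertion for $\Mbar_{g,n}$ follows from (I1).
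\end{proof}

Since we allowed twisted markings, the theorem also applies to moduli of bundles. Let $\Vect_{g,r,e}$ be the stack of smooth curves of genus $g$ with a vector bundle of rank $r\geq1$ and degree $e$. For $r=1$ this is the universal Picard stack.

\begin{cor}
If $g\geq2$ and $3i\leq2g-2$, every $\alpha\in\H^i(\Vect_{g,r,e},D)$ is the sum of a class from $\bfk$ and a negligible class.
\end{cor}
\begin{proof}
Let $(C,V)$ be a point over a field $F$, which we may assume infinite. Choose a filtration of $V$ whose quotients are line bundles $L_j$, of degrees $e_j$. There is a family over $\bA^1_F$ joining $V$ to $\bigoplus L_j$, so $\alpha$ has the same value on these two bundles.

For $N$ large, write $L_j\otimes\omega_C^{N}=\Ocal(E_j)$ with disjoint \'etale divisors $E_j$, and let $E=\coprod E_j$. The formula $\bigoplus\omega^{-N}(E_j)$ defines a morphism $\Ccal_g^E\to\Vect_{g,r,e}$. The pullback of $\alpha$ is essentially constant, by Theorem \ref{thm:main} and (I1). Sending $E$ to $p_0$, we obtain
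\[
\alpha(C,V)=\alpha\Bigl(C_0,\bigoplus\Ocal(e_jp_0)\Bigr)_F .
\]
The right-hand side depends only on $e=\sum e_j$. Indeed, the kernels of the surjections $\Ocal((a+1)p_0)\oplus\Ocal(bp_0)\to\Ocal_{p_0}$ form a family over $\PP^1_\bfk$ that joins $\Ocal(ap_0)\oplus\Ocal(bp_0)$ to $\Ocal((a+1)p_0)\oplus\Ocal((b-1)p_0)$.
\end{proof}

Our argument leaves the following problems open.
\begin{enumerate}
\item Is every cohomological invariant of $\Mcal_g$ of degree at most $(2g-2)/3$ constant?
\item For $g=2,3$ the first non-constant invariant has degree $g-1$. Does Theorem \ref{thm:main} hold for all $i\leq g-2$?
\item Is the stable cohomology of $\mathcal{A}_g$ essentially constant? We know of no substitute for plane models in that case.
\end{enumerate}

\section{Codimension two cycles and invariants of degree three}
In this section $\bfk=\CC$ and $g\geq7$, so that the cohomology of $\Mcal_g$ is stable up to degree four. The curves with nontrivial automorphisms have codimension $g-2\geq5$. Removing them does not change $\CH^2$, the invariants, or the cohomology in degrees up to four, so we may treat $\Mcal_g$ as a smooth variety. We write $\lambda_j$ for the Chern classes of the Hodge bundle.

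We need two topological facts.
\begin{enumerate}[label=(T\arabic*)]
\item The stable homology groups $\H_2$ and $\H_3$ are $\ZZ$ and $\ZZ/12\ZZ$ \cite{KS,Ebert}, and $\kappa_1^2,\kappa_2$ form a basis of $\H^4(\Mcal_g,\QQ)$ \cite{MW}. Thus $\H^3(\Mcal_g,\ZZ)=0$ and $\H^4(\Mcal_g,\ZZ)\simeq\ZZ^2\oplus\ZZ/12\ZZ$.
\item In stable integral cohomology modulo torsion, $\lambda_1=\kappa_1/12$ and $\kappa_2/2$ are integral and indivisible \cite[Theorem A]{GMT}.
\end{enumerate}
We also need two facts about a smooth complex variety $X$.
\begin{enumerate}[label=(C\arabic*)]
\item There is an exact sequence \cite{BO}
\[
\H^3(X,\ZZ/\ell\ZZ)\to\Inv^3(X,\ZZ/\ell\ZZ)\to\CH^2(X)/\ell\to\H^4(X,\ZZ/\ell\ZZ).
\]
\item The group of negligible classes in $\H^3(X,\ZZ/\ell\ZZ)$ surjects onto the $\ell$-torsion of $\CH^2(X)$, and the composite with the cycle map is the Bockstein map up to sign. This is due to Bloch and Merkurjev--Suslin; see \cite[Section 1]{CTSS}.
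\end{enumerate}

\begin{lm}\label{lm:cycle}
The cycle map $\CH^2(\Mcal_g)\to\H^4(\Mcal_g,\ZZ)$ is surjective, and it is an isomorphism on torsion subgroups.
\end{lm}
\begin{proof}
By (T1), the Bockstein map identifies $\H^3(\Mcal_g,\ZZ/\ell\ZZ)$ with the $\ell$-torsion of $\H^4(\Mcal_g,\ZZ)$. All classes in the first group are negligible by Theorem \ref{thm:main}. By (C2), this isomorphism factors through a surjection onto the $\ell$-torsion of $\CH^2(\Mcal_g)$. This proves the second assertion.

We now work modulo torsion. Let $\mathbb{E}_2$ be the bundle of quadratic differentials. Grothendieck--Riemann--Roch \cite{Mum} gives $\lambda_1^2=2\lambda_2$, $c_1(\mathbb{E}_2)=13\lambda_1$ and ${\rm ch}_2(\mathbb{E}_2)=\kappa_2/2$. So both $\lambda_2$ and
\[
\kappa_2/2=169\lambda_2-c_2(\mathbb{E}_2)
\]
are classes of integral cycles. It suffices to show that they generate the integral lattice.

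By (T2) there is a stable class $a\in\H_2$ with $\lambda_1(a)=1$. Boundary connected sum of surfaces gives a class $a\cdot a\in\H_4$. The Hodge bundle and $\kappa_2$ are additive for this operation, so $\lambda_2(a\cdot a)=1$ and $\kappa_2(a\cdot a)=0$. If $x\lambda_2+y\kappa_2/2$ is integral with $x,y\in\QQ$, evaluating on $a\cdot a$ gives $x\in\ZZ$. Then $y\in\ZZ$ by (T2).
\end{proof}

\begin{lm}\label{lm:rc}
If $7\leq g\leq15$, then $\CH^2_{\rm hom}(\Mcal_g)\otimes\QQ=0$.
\end{lm}
\begin{proof}
Extend a homologically trivial cycle on $\Mcal_g$ to $z\in\CH^2(\Mbar_g)\otimes\QQ$. By Deligne's theory of weights, the class of $z$ is a Gysin image from the second rational cohomology of the normalized boundary. That group is spanned by divisor classes \cite{AC}. After subtracting a cycle supported on the boundary, we may therefore assume that $z$ is homologically trivial. Since $\H^3(\Mbar_g,\QQ)=0$ \cite{AC}, its rational Abel--Jacobi invariant is zero.

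Let $Y$ be a resolution of the coarse space of $\Mbar_g$. The pullback of $z$ to $Y$ is again homologically and Abel--Jacobi trivial. For $g\leq15$ the variety $Y$ is rationally connected; see \cite{Verra,BV} and the references there. By Bloch and Srinivas \cite[Theorem 1]{BS}, the Abel--Jacobi map is then injective on $\CH^2_{\rm hom}(Y)\otimes\QQ$. So the pullback of $z$ vanishes, and pushing forward gives $z=0$.
\end{proof}

\begin{thm}
Let $\bfk=\CC$ and $g\geq7$. Then $\CH^2_{\rm hom}(\Mcal_g)$ is torsion free, and
\begin{enumerate}
\item $\CH^2(\Mcal_g)\simeq\ZZ^2\oplus\ZZ/12\ZZ\oplus\CH^2_{\rm hom}(\Mcal_g)$;
\item $\Inv^3(\Mcal_g,\ZZ/\ell\ZZ)\simeq\CH^2_{\rm hom}(\Mcal_g)/\ell$ for every $\ell$.
\end{enumerate}
For $7\leq g\leq15$ we have $\CH^2(\Mcal_g)\simeq\ZZ^2\oplus\ZZ/12\ZZ$ and $\Inv^3(\Mcal_g,\ZZ/\ell\ZZ)=0$.
\end{thm}
\begin{proof}
By Lemma \ref{lm:cycle} and (T1), the cycle map is a split surjection with torsion free kernel. This gives (1).

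The first map in (C1) is zero by Theorem \ref{thm:main}. So $\Inv^3(\Mcal_g,\ZZ/\ell\ZZ)$ is the kernel of
\[
\CH^2(\Mcal_g)/\ell\longrightarrow\H^4(\Mcal_g,\ZZ)/\ell\subset\H^4(\Mcal_g,\ZZ/\ell\ZZ),
\]
which is $\CH^2_{\rm hom}(\Mcal_g)/\ell$ because of the splitting. The last assertion follows from Lemma \ref{lm:rc}.
\end{proof}

\end{document}
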